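\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fun}{Fun}
\newcommand\Z{\mathbb{Z}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbG{\mathbb{G}}
\newcommand\bB{\mathbf{B}}
\newcommand\bG{\mathbf{G}}
\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\cA{\mathcal{A}}
\newcommand\cT{\mathcal{T}}
\newcommand\fm{\mathfrak{m}}
\newcommand\act[2]{{}^{#1}{#2}}

\title{A short proof that the Steinberg representation is irreducible}
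\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Putman and Snowden showed that Steinberg representations of connected reductive groups over
infinite fields are irreducible.  We give a short proof that treats all characteristics at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected reductive group $\bG$ over a field $k$ has a Steinberg representation
$\St(\bG;\bbF)$ for each coefficient field $\bbF$.  It is a representation of the abstract group
$\bG(k)$, and Putman--Snowden \cite{PS} proved that it is irreducible whenever $k$ is infinite.
They first reduce to a statement about ideals in the group ring of a unipotent group, and most of
their paper goes into proving that statement, by three different methods according to the
characteristics of $k$ and $\bbF$.  We keep the reduction and replace the rest by a single
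argument, based on an elementary lemma about fixed vectors in modules over nilpotent groups.

\subsection{Background}

\subsubsection{The representation}
Write $r$ for the semisimple $k$-rank of $\bG$.  The proper parabolic $k$-subgroups of $\bG$,
ordered by reverse inclusion, are the simplices of an $(r-1)$-dimensional complex $\cT(\bG)$, the
\emph{Tits building}.  The group $\bG(k)$ acts on it by conjugation, and hence acts on
\[\St(\bG;\bbF) = \widetilde{\mathrm{H}}_{r-1}(\cT(\bG);\bbF).\]
For $r=0$ this space is one-dimensional and there is nothing to prove, so we assume $r \geq 1$.

\subsubsection{Earlier work}
For finite $k$, the study of irreducibility goes back to Steinberg \cite{Steinberg} and Curtis
\cite{Curtis}, and the answer depends on the characteristic of $\bbF$.  The case
$k=\overline{\bbF}_q$ was settled by Xi \cite{Xi} and Yang \cite{Yang}.  For $\GL_n$ over an
arbitrary field, indecomposability is due to Galatius--Kupers--Randal-Williams \cite{GKRW}.

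The only earlier proof we know for all infinite $k$ is that of \cite{PS}.  In characteristic $0$
it rests on Hall's theorem that finitely generated abelian-by-nilpotent groups are residually
finite.  When $k$ has characteristic $p$ and $\bbF$ does not, it combines a theorem of Tits on
torus actions on unipotent groups, a Burnside-type finiteness statement, and an infinite
sequence of applications of the Chevalley--Warning theorem.  None of these is needed below.
Dong \cite{Dong} later used results of \cite{PS} to find the composition factors of the
permutation module on the flag variety over an algebraically closed field.

\subsection{Main theorem}

We reprove the theorem of \cite{PS} in its full generality.

\begin{maintheorem}[Putman--Snowden]
\label{thm:main}
If $k$ is infinite, then $\bG(k)$ acts irreducibly on $\St(\bG;\bbF)$ for every connected
reductive $k$-group $\bG$ and every field $\bbF$.
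\end{maintheorem}

\subsection{Outline of proof of Theorem~\ref{thm:main}}

Let $\bU$ be a smooth connected unipotent $k$-group.  Following \cite{PS}, call an action
$(t,u) \mapsto \act{t}{u}$ of $\bbG_m$ on $\bU$ by group automorphisms \emph{positive} if all its
weights on $\Lie(\bU)$ are positive.  Write $\epsilon\colon \bbF[\bU(k)] \to \bbF$ for the
augmentation, which adds up the coefficients.  Both of the following statements come from
\cite{PS}.  The first is the easy reduction, and our contribution is the proof of the second.

\begin{proposition}
\label{prop:reduction}
Let $\bU$ be the unipotent radical of a minimal parabolic subgroup of $\bG$.  There are a
positive action of $\bbG_m$ on $\bU$ and a linear isomorphism
$\iota\colon \St(\bG;\bbF) \to \bbF[\bU(k)]$ that carries each nonzero subrepresentation to a
$k^{\times}$-stable left ideal on which $\epsilon$ is not identically zero.
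\end{proposition}

\begin{maintheorem}[Putman--Snowden]
\label{thm:ideal}
Suppose that $k$ is infinite and that $\bbG_m$ acts positively on a smooth connected unipotent
$k$-group $\bU$.  For any field $\bbF$, the only $k^{\times}$-stable left ideal $I$ of
$\bbF[\bU(k)]$ with $\epsilon(I) \neq 0$ is the whole ring.
\end{maintheorem}

Together these say that $\iota$ maps every nonzero subrepresentation onto $\bbF[\bU(k)]$.  As
$\iota$ is bijective, Theorem~\ref{thm:main} follows.

\subsection{Special case of Theorem~\ref{thm:ideal}}
\label{section:special}

The idea is visible for $\bG = \GL_2$, where $\bU(k)$ is the additive group of $k$ and
$\act{t}{a} = ta$.  Suppose that $I$ is proper and contains $\sum_{i=1}^s c_i [a_i]$ with
$\sum c_i = 1$.  Let $m_i$ be the class of $c_i[0]$ in $M = \bbF[\bU(k)]/I$, and consider
\[f\colon k \to M, \qquad f(t) = [ta_1]\, m_1 + \cdots + [ta_s]\, m_s.\]
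This function vanishes on $k^{\times}$ because $I$ is stable, and $f(0) \neq 0$ because $I$ is
proper.

However, no function of this form can have finite nonempty support.  If $f$ did, then since $k$
is infinite we could choose $h \in k$ such that $f(t)$ and $f(t+h)$ have disjoint supports.  Then
\[f(t+h) - [ha_1] f(t) = \sum_{i=2}^s\, [ta_i]\, \bigl([ha_i]-[ha_1]\bigr) m_i\]
would again have finite nonempty support.  It has the same form with one term fewer, so after
$s$ steps we would reach a contradiction.

\subsection{Comments on the general case}

\subsubsection{The argument}
Only two operations were used above: translating the variable $t$, and multiplying by a function
$t \mapsto \act{t}{u}$.  In general these operations generate a nilpotent group
(Proposition~\ref{prop:nilpotent}).  In a module over a nilpotent group that is generated by
vectors fixed by a subgroup, every nonzero submodule contains a nonzero vector fixed by that
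subgroup (Lemma~\ref{lemma:fixed}).  Starting from a nonzero function with finite support, we
therefore obtain one that is also translation invariant.  This is absurd when $k$ is infinite.

\subsubsection{Sources of the ideas}
Evaluating the $\bbG_m$-action at $t=0$ is an idea from \cite{PS}, and
Proposition~\ref{prop:limit} is modeled on \cite[Propositions 5.4 and 6.7]{PS}.  The differencing
in \S\ref{section:special} is the familiar device from the Dedekind--Artin proof of independence
of characters.  Its use for polynomial maps was suggested by Bergelson's PET induction
\cite{Bergelson}, whose bookkeeping Lemma~\ref{lemma:fixed} replaces.  That polynomial sequences
and shifts generate nilpotent groups is well known in ergodic theory; see Leibman
\cite{Leibman1, Leibman2}.  Finally, the inductive step in Lemma~\ref{lemma:fixed} is a variant
of a standard argument in Clifford theory \cite{Clifford}; compare the proof of
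\cite[Theorem 3.3]{Szechtman}.  We use no result from any of these papers.

\subsection{Outline and conventions}

Proposition~\ref{prop:reduction} is proved in \S\ref{section:building}.  We construct the
nilpotent group in \S\ref{section:positive} and prove Theorem~\ref{thm:ideal} in
\S\ref{section:ideals}.  Throughout, $k$ is infinite, and algebraic groups and their
homomorphisms are defined over $k$.  \emph{Unitriangular} means upper triangular with all
diagonal entries $1$.  If a group $K$ acts on a module $X$, then $X^K$ is the set of fixed
vectors.

\section{The building and the augmentation}
\label{section:building}

For completeness, we give the reduction of \cite[\S 2 and \S 3.6]{PS}.

\subsection{Standard facts}
Fix a minimal parabolic subgroup $\bB$ of $\bG$ with unipotent radical $\bU$, and a maximal split
torus $\bT \subset \bB$ with relative Weyl group $W$.  We use two facts from Borel--Tits theory
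\cite[\S\S 20--21]{Borel}.
\begin{enumerate}
\item[(a)] The minimal parabolic subgroups are all conjugate under $\bG(k)$.
\item[(b)] The group $\bU$ is smooth, connected and unipotent, and the weights of $\bT$ on
$\Lie(\bU)$ form a positive system of relative roots.  In particular, some cocharacter
$\lambda\colon \bbG_m \to \bT$ pairs positively with all of them.
\end{enumerate}
The top-dimensional simplices of $\cT(\bG)$ are the minimal parabolic subgroups.  Orienting them
by the types of their vertices, we view $\St(\bG;\bbF)$ as the space of cycles in the permutation
module that they span.  The standard apartment gives the cycle
\[\cA = \sum_{w \in W} (-1)^{\ell(w)}\, [w \bB w^{-1}].\]
It is fixed by $\bT(k)$, since each $w\bB w^{-1}$ contains $\bT$.  The last fact we need is the
Solomon--Tits theorem (\cite{Solomon}, \cite[Theorem 4.73]{AB}), by which the apartments
containing $\bB$ give a basis of the top homology.  As $\bU(k)$ permutes these apartments simply
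transitively, it takes the following form.
\begin{enumerate}
\item[(c)] The cycles $u\cA$ with $u \in \bU(k)$ form a basis of $\St(\bG;\bbF)$.
\end{enumerate}

\subsection{The reduction}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By (b), the action $\act{t}{u} = \lambda(t) u \lambda(t)^{-1}$ is positive.  By (c), the rule
$\iota(u\cA) = [u]$ defines a linear isomorphism, which is clearly $\bU(k)$-equivariant.  Let $V$
be a nonzero subrepresentation.  Since $\lambda(t) u \cA = \act{t}{u}\, \cA$, the left ideal
$\iota(V)$ is $k^{\times}$-stable.

The simplex $\bB$ occurs in each $u\cA$ with coefficient $1$, so it occurs in any cycle $x$ with
coefficient $\epsilon(\iota(x))$.  A nonzero element of $V$ involves some minimal parabolic
subgroup, and by (a) one of its translates involves $\bB$.  Hence $\epsilon(\iota(V)) \neq 0$.
\end{proof}

\section{Positive actions and nilpotent groups}
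\label{section:positive}

From now on, $\bU$ is any smooth connected unipotent group with a positive action of $\bbG_m$.
Put $U = \bU(k)$, and define $\act{0}{u} = 1$ for $u \in U$.

\subsection{Positive actions in matrices}
We first check that $\act{t}{u}$ is a polynomial in $t$.  Krull's theorem is put to a similar use
in \cite[\S 3.5]{PS}.  Let $e_1,\ldots,e_n$ denote the standard basis of $k^n$.

\begin{lemma}
\label{lemma:matrix}
There are an embedding $U \subset \GL_n(k)$ and integers $w_1 \geq \cdots \geq w_n \geq 1$ such
that for all $u = (u_{ij}) \in U$, all $t \in k$, and all $j$,
\begin{equation}
\label{eqn:matrix}
\act{t}{u} \cdot e_j = e_j + \sum_{i \,:\, w_i > w_j} u_{ij}\, t^{w_i - w_j} e_i.
\end{equation}
\end{lemma}
\begin{proof}
Embed the affine algebraic group $\bU \rtimes \bbG_m$ in some $\GL_n$, in a basis for which
$t \in \bbG_m$ is diagonal with entries $t^{w_1},\ldots,t^{w_n}$ and $w_1 \geq \cdots \geq w_n$.
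Then $(\act{t}{u})_{ij} = t^{w_i-w_j} u_{ij}$ on $\bbG_m \times \bU$.  This identity is unchanged
if we add a constant to all the $w_i$, so we may take $w_n \geq 1$.  It remains to show that the
regular function $u_{ij} - \delta_{ij}$ on $\bU$ is zero when $w_i \leq w_j$.

Let $\bbG_m$ act on the coordinate ring $R$ of $\bU$ by pullback, and let $\fm \subset R$ be the
ideal of the identity.  The action on $\fm/\fm^2$ is the transpose of the action on $\Lie(\bU)$,
so its weights are positive.  For $d \geq 1$ the same holds for $\fm^d/\fm^{d+1}$, which is a
quotient of $(\fm/\fm^2)^{\otimes d}$.  An element of $\fm$ of weight at most $0$ thus lies in
$\bigcap_d \fm^d$.  Since $\bU$ is smooth and connected, $R$ is a Noetherian domain, so this
intersection is $0$ by Krull's theorem \cite[Corollary 5.4]{Eisenbud}.  The function
$u_{ij} - \delta_{ij}$ lies in $\fm$ and has weight $w_i - w_j$, so we are done.
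\end{proof}

\subsection{Adjoining translations}
Let $\Fun(k,U)$ be the group of all functions $k \to U$ under pointwise multiplication.  Let
$K = \{\tau_a \mid a \in k\}$ be a copy of the additive group of $k$, acting on $\Fun(k,U)$ by
translating the variable.  For every $\Z[U]$-module $M$, the group $\Fun(k,U) \rtimes K$ acts on
the abelian group $\Fun(k,M)$ of all functions $k \to M$ by
\[(\gamma f)(t) = \gamma(t) \cdot f(t) \qquad \text{and} \qquad (\tau_a f)(t) = f(t+a).\]
For $u \in U$, define $\gamma_u \in \Fun(k,U)$ by $\gamma_u(t) = \act{t}{u}$.  Let $\Gamma$ be
the subgroup of $\Fun(k,U) \rtimes K$ generated by $K$ and all the $\gamma_u$.

\begin{proposition}
\label{prop:nilpotent}
The group $\Gamma$ is nilpotent.
\end{proposition}
\begin{proof}
Take $M = k^n$ as in Lemma~\ref{lemma:matrix}.  The functions
\[t^d e_j \in \Fun(k,k^n) \qquad (1 \leq j \leq n, \quad 0 \leq d \leq w_j)\]
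are linearly independent over the infinite field $k$.  Order them lexicographically by $(j,d)$,
and let $L$ be their span.  The generator $\tau_a$ sends $t^d e_j$ to $(t+a)^d e_j$.  By
\eqref{eqn:matrix}, the generator $\gamma_u$ sends it to
\[t^d e_j + \sum_{i \,:\, w_i > w_j} u_{ij}\, t^{d + w_i - w_j} e_i,\]
and each term of the sum has $i<j$ and $0 \leq d + w_i - w_j \leq w_i$.  So each generator
changes each basis vector by a combination of earlier ones.  Thus $\Gamma$ preserves $L$ and acts
on it by unitriangular matrices.

This action is faithful.  Indeed, if $\gamma \tau_a$ fixes the constant functions $e_j$, then
$\gamma(t) = 1$ for all $t$, and if it also fixes $t e_1$, then $a = 0$.  Hence $\Gamma$ embeds
in the group of unitriangular matrices of size $\dim L$, which is nilpotent.
\end{proof}

\section{Ideals and fixed vectors}
\label{section:ideals}

\subsection{Fixed vectors for nilpotent groups}
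The following lemma concerns abstract groups, and needs no finiteness hypothesis.

\begin{lemma}
\label{lemma:fixed}
Let $K$ be a subgroup of a nilpotent group $N$, and let $X$ be a $\Z[N]$-module generated by
$X^K$.  Then $Y^K \neq 0$ for every nonzero submodule $Y \subset X$.
\end{lemma}
\begin{proof}
Multiplying $K$ by the terms of the upper central series of $N$ gives a chain
$K = K_0 \lhd K_1 \lhd \cdots \lhd K_c = N$, with each term normal in the next.  We induct on the
length $c$ of such a chain.  If $c=0$, then $X = X^K$ and the claim is clear.

Let $c \geq 1$, put $H = K_{c-1}$, and let $E$ be the $\Z[H]$-submodule generated by $X^K$.  We
have $X = \sum_{g \in N} gE$, and each $gE$ is a $\Z[H]$-submodule since $H \lhd N$.  Choose
$g_1,\ldots,g_s \in N$ with
\[Y \cap (g_1 E + \cdots + g_s E) \neq 0\]
and $s$ as small as possible.  Multiplication by $g_1^{-1}$ preserves $Y$, so we may assume that
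$g_1 = 1$.  Put $D = g_2 E + \cdots + g_s E$.  By minimality $Y \cap D = 0$, so the nonzero
$\Z[H]$-module $Y \cap (E+D)$ embeds in $(E+D)/D$.  The latter is a quotient of $E$, so it is
generated over $\Z[H]$ by $K$-fixed vectors.  By induction, $Y \cap (E+D)$ contains a nonzero
$K$-fixed vector.
\end{proof}

\subsection{Passing to \texorpdfstring{$t=0$}{t=0}}
We return to the groups $U$ and $K \subset \Gamma$ of \S\ref{section:positive}.

\begin{proposition}
\label{prop:limit}
Let $M$ be a $\Z[U]$-module.  If $u_1,\ldots,u_s \in U$ and $m_1,\ldots,m_s \in M$ satisfy
$\sum_i \act{t}{u_i} \cdot m_i = 0$ for all $t \in k^{\times}$, then $\sum_i m_i = 0$.
\end{proposition}
\begin{proof}
The $K$-fixed vectors of $\Fun(k,M)$ are the constant functions.  Let $X$ be the
$\Z[\Gamma]$-submodule that they generate, and let $Y \subset X$ consist of the functions in $X$
with finite support.  This is a submodule, because elements of $\Gamma$ move supports by
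translations.  Since $k$ is infinite, $Y^K = 0$.  By Proposition~\ref{prop:nilpotent} and
Lemma~\ref{lemma:fixed}, it follows that $Y = 0$.

Regard each $m_i$ as a constant function, and put $f = \sum_i \gamma_{u_i} m_i \in X$.  By
hypothesis $f$ vanishes away from $0$, so $f \in Y$.  Therefore $\sum_i m_i = f(0) = 0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Choose $\sum_i c_i [u_i] \in I$ with $\sum_i c_i = 1$, and let $m_i$ be the class of $c_i[1]$ in
$M = \bbF[U]/I$.  For $t \in k^{\times}$, the element $\sum_i c_i [\act{t}{u_i}]$ lies in $I$,
which says that $\sum_i \act{t}{u_i} \cdot m_i = 0$.  Proposition~\ref{prop:limit} gives
$\sum_i m_i = 0$.  In other words $[1] \in I$, and so $I = \bbF[U]$.
\end{proof}

\end{document}
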